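\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{reformulation}{Theorem \ref{Th:Main}$'$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pf}{Pf}

\title{Signs in higher matrix-tree theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the signs in the Masbaum--Vaintrob theorem can encode an
arbitrary Boolean formula. Deciding whether they can be removed is therefore
coNP-complete, and the same question is coNP-hard for all the higher
matrix-tree theorems. We also show that counting spanning $3$-trees is hard
modulo $4$ and for planar $3$-graphs, two cases where counting perfect
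matchings is easy.
\end{abstract}

\maketitle

\section*{Introduction}

Kirchhoff's matrix-tree theorem \cite{Kir} is a counting tool because every
tree enters the determinant with the same sign. Its analog for $3$-graphs,
due to G.\,Masbaum and A.\,Vaintrob \cite{MV}, expands a Pfaffian over
spanning $3$-trees, and there each $3$-tree has a sign of its own.
Yu.\,Burman, A.\,Ploskonosov and A.\,Trofimova \cite{BPT} placed the two
formulas in one series, whose $k$-th member expands the determinant of a
weighted sum of nested commutators of $k$ reflections. For $k\ge2$ the
expansions have signs, and one wants to know when they can still be used for
counting.

The model for this question is the Pfaffian of a graph, which is a signed sum
over perfect matchings. There are three classical ways to deal with its signs.
\begin{enumerate}
\item One can look for an orientation making all the signs equal. Its
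existence is decidable in polynomial time for bipartite graphs \cite{RST,McC}
and, by a recent result of P.\,Pant and R.\,Singh \cite{PS}, in randomized
polynomial time for all graphs.
\item Modulo any fixed power of $2$ the matchings can be counted in
polynomial time \cite{Val,HN}.
\item For planar graphs they can be counted exactly \cite{Kas}.
\end{enumerate}
Spanning $3$-trees include perfect matchings, so counting them is
\#P-complete \cite{CMSS}; this says nothing about the three approaches above.
A.\,Goodall and A.\,de Mier \cite{GM} called a $3$-graph \emph{$3$-Pfaffian}
if its signs can be removed. They proved that this property is in coNP and
described two families of $3$-graphs where it reduces to questions about
matchings. They left open whether recognizing such $3$-graphs is equivalent
to checking a given orientation, and asked for a description of the
tripartite ones and for a class similar to planar graphs.

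We show that, under the usual complexity assumptions, none of the three
approaches extends to $3$-trees. The main result, Theorem \ref{Th:Main},
says that the set of negative terms of a matrix-tree expansion can be made to
project onto the set of solutions of any Boolean formula. Theorem
\ref{Th:Planar} removes crossings from the unsigned sum. These are applied to
$3$-graphs in Theorem \ref{Th:MV}: both decision problems of \cite{GM} are
coNP-complete, already for tripartite $3$-graphs of degree at most $3$, and
counting is hard modulo $4$ and in the plane. Theorems \ref{Th:AllK} and
\ref{Th:DB} extend the first statement to every $k\ge2$ and to the root
systems $D_n$ and $B_n$.

The proof of Theorem \ref{Th:Main} joins two known ideas. One is that the
sign in the all minors matrix-tree theorem \cite{Ch} records how a forest
pairs the marked vertices. The other is the chain of switches used by
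S.\,Fortune, J.\,Hopcroft and J.\,Wyllie \cite{FHW} to prove that finding two
disjoint directed paths is NP-hard. We give a small switch of this kind for
which all the trees involved can be counted.

\section{General theorems}\label{Sec:General}

Let $f_0,\dots,f_n$ be the standard basis of $\Real^{n+1}$, and let $V$ be
the hyperplane of vectors with zero sum of coordinates. For
$b_1,\dots,b_n\in V$ denote by $\vol(b_1,\dots,b_n)$ the determinant of these
vectors with the coordinate number $0$ deleted.

A \emph{colored graph} $\Gamma$ has vertices $0,\dots,n$ and directed edges,
each having one of the colors $1,\dots,n$. Parallel edges are allowed. For an
edge $e$ going from $i$ to $j$ put $a_e=f_i-f_j$. A \emph{transversal} is a
sequence of edges $T=(e_1,\dots,e_n)$ where $e_z$ has color $z$. Its sign
\[
\eps(T)=\vol(a_{e_1},\dots,a_{e_n})
\]
is $\pm1$ if $T$ is a spanning tree (with directions ignored), and is $0$
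otherwise. In the first case we call $T$ a \emph{rainbow tree}, positive or
negative. Give every edge a weight $w_e$, put $w_T=\prod_{e\in T}w_e$, and
define
\[
D_\Gamma(w)=\sum_T\eps(T)\,w_T,\qquad Z_\Gamma(w)=\sum_T\eps(T)^2\,w_T.
\]
By multilinearity $D_\Gamma$ is a determinant: its $z$-th column is the sum
of $w_ea_e$ over the edges of color $z$. The value $Z_\Gamma(1)$, where all
the weights equal $1$, is the number of rainbow trees.

A real polynomial is called \emph{coherent} if, after the signs of some
variables are changed, all its nonzero coefficients have the same sign.

An edge is \emph{private} if no other edge has its color. To \emph{split} a
vertex means to replace it by two vertices joined by a private edge of weight
$1$, distributing the old edges between them in any way. Subdivision of an
edge is a particular case: one half keeps the color, and the other is
private.

\begin{lemma}\label{Lm:Split}
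Splitting a vertex preserves $Z_\Gamma$, and preserves $D_\Gamma$ up to sign.
\end{lemma}

\begin{proof}
Every transversal of the new graph contains the new edge $e$. Up to a fixed
sign, its volume is the volume of the other vectors modulo $a_e$. Passing to
this quotient contracts $e$.
\end{proof}

Let $G$ be a directed graph with four distinct marked vertices
$s_1,s_2,t_1,t_2$, where $t_1$ and $t_2$ have no outgoing edges. Number the
vertices so that $t_2=0$. Color every edge by the number of its initial
vertex, and add an edge from $s_1$ to $s_2$ of color $t_1$. Denote the
resulting colored graph by $\Gamma(G)$. Its transversal is a choice of one
outgoing edge of $G$ at every vertex other than $t_1,t_2$. The next lemma is
a case of the theorem in \cite{Ch}.

\begin{lemma}\label{Lm:Sinks}
A transversal of $\Gamma(G)$ is a rainbow tree if and only if the chosen
edges form no directed cycle and lead from $s_1$ and $s_2$ to different
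vertices of $\{t_1,t_2\}$. The tree is positive if they lead from $s_1$ to
$t_1$, and negative if they lead from $s_1$ to $t_2$.
\end{lemma}

\begin{proof}
A cycle gives a linear dependence. Suppose there is none, and let the chosen
edges lead from $s_1$ to $t$ and from $s_2$ to $t'$, where
$t,t'\in\{t_1,t_2\}$. Modulo the other columns, $f_{s_1}-f_{s_2}$ equals
$f_t-f_{t'}$, which is $0$ or $\pm(f_{t_1}-f_{t_2})$. With $f_{t_1}-f_{t_2}$
in this column, the matrix is the identity minus the adjacency matrix of an
acyclic directed graph. Its determinant is $1$.
\end{proof}

A \emph{$3$-CNF} is a conjunction of clauses, each being a disjunction of
one, two or three literals.

\begin{theorem}\label{Th:Main}
Given a $3$-CNF $\varphi(x_1,\dots,x_N)$, one can construct in polynomial
time a colored graph $\Gamma$, with at most three edges of each color and
with marked edges $d_1,\dots,d_N$, having the following properties.
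\begin{enumerate}
\item For a negative tree $T$ put $x_i=1$ if $d_i\in T$ and $x_i=0$
otherwise. This maps the set of negative trees onto the set of solutions of
$\varphi$, and every solution has an odd number of preimages.
\item If $\varphi$ has a solution, then $D_\Gamma$ is not coherent.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Options and conflicts.} Consider $\ell$ \emph{stages}, one for each
variable and one for each clause. The stage of $x_i$ has two \emph{options},
``$x_i=0$'' and ``$x_i=1$''. The stage of a clause has one option for each of
its literals, meaning ``this is the first true literal of the clause''. A
\emph{conflict} is a pair formed by such an option and an option of a
variable that makes this literal false or an earlier literal of the clause
true. Solutions of $\varphi$ correspond bijectively to the selections of one
option at every stage that contain no conflict. Number the conflicts
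$1,\dots,m$.

\smallskip
\emph{The graph.} We build a directed graph $G$ and put $\Gamma=\Gamma(G)$.
Take vertices $p_0,\dots,p_m$ and $q_0,\dots,q_m$. For every $j=1,\dots,m$
and $c=0,1$ take vertices $u_j^c,g_j^c,h_j^c$ and edges
\begin{equation}\label{Eq:Switch}
p_{j-1}\to u_j^c\to g_j^c\to p_j,\qquad
q_j\to h_j^c\to u_j^{1-c}\to q_{j-1},
\end{equation}
together with an edge $g_j^c\to h_j^c$, called a \emph{rung}. Assign the two
rungs with index $j$ to the two options of the $j$-th conflict, one to each.

Put $r_0=p_m$ and take new vertices $r_1,\dots,r_\ell$. For every option of
the $i$-th stage list its rungs in some order and connect them by new edges
into a \emph{route}
\[
r_{i-1}\to g\to h\to g'\to h'\to\dots\to r_i.
\]
If the option has no rungs, its route is a single edge. The marked edge $d_i$
is the first edge of the route of ``$x_i=1$''.

Put $t_1=q_0$ and $t_2=r_\ell$. Add four vertices $s_1,s_1',s_2,s_2'$, the
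edges
\[
s_1\to s_1'\to p_0,\qquad s_2\to s_2'\to q_m,
\]
and four \emph{exits}: $s_i\to t_i$ and $s_i'\to t_i$ for $i=1,2$. Finally,
add the edges $g_j^1\to s_1$ and $h_j^1\to s_1$ for all $j$; they serve only
to fix a parity. Every vertex has at most three outgoing edges.

\smallskip
\emph{Disjoint paths.} By Lemma \ref{Lm:Sinks} a negative tree contains
vertex-disjoint directed paths of $G$, a path $P$ from $s_1$ to $t_2$ and a
path $Q$ from $s_2$ to $t_1$. Let us describe all such pairs. Neither path
uses an exit or an edge entering $s_1$. So $P$ begins with $s_1,s_1',p_0$,
and $Q$ ends at $q_0$. We follow $P$ forward and $Q$ backward.

Suppose we have reached $p_{j-1}$ on $P$ and $q_{j-1}$ on $Q$, where
$j\le m$. The next vertex of $P$ is $u_j^c$ for some $c=c_j$. The following
steps are then forced.
\begin{itemize}
\item The path $Q$ enters $q_{j-1}$ from $u_j^0$ or $u_j^1$, hence from
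$u_j^{1-c}$.
\item The edges leaving $u_j^c$ go to $g_j^c$ and to $q_{j-1}\in Q$, so $P$
goes to $g_j^c$.
\item The edges entering $u_j^{1-c}$ come from $h_j^c$ and from
$p_{j-1}\in P$, so $Q$ comes from $h_j^c$.
\item The edges leaving $g_j^c$ go to $p_j$, to $h_j^c\in Q$ and possibly to
$s_1$, so $P$ goes to $p_j$.
\item The edges entering $h_j^c$ come from $q_j$ and from $g_j^c\in P$, so
$Q$ comes from $q_j$.
\end{itemize}
By induction, for every $j$ the paths contain the two segments
\eqref{Eq:Switch} with a common value $c=c_j$. The path $Q$ is now
determined, since the only edge entering $q_m$ comes from $s_2'$.

The vertices not used so far are $r_1,\dots,r_\ell$ and the ends of the rungs
$g_j^{1-c_j}\to h_j^{1-c_j}$, which we call \emph{free}. All the edges
between these vertices belong to routes. So the rest of $P$ follows one route
at every stage and uses only free rungs. Only one rung of each conflict is
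free, and therefore the selected options form a solution of $\varphi$.
Conversely, a solution together with values $c_j$ that leave all its rungs
free determines a unique pair $P,Q$.

\smallskip
\emph{Counting the trees.} Fix $P$ and $Q$. The vertices outside them are the
ends of the free rungs not traversed by $P$. They span an acyclic subgraph,
because the union of the routes is acyclic. By Lemma \ref{Lm:Sinks} every
choice of outgoing edges at these vertices gives a negative tree.

Now fix a solution. If it contains an option of the $j$-th conflict, then
$c_j$ is determined and no vertex with index $j$ remains outside the paths.
Otherwise $c_j$ is arbitrary, and the two ends of the free rung remain. The
vertices $g_j^0,h_j^0$ have two outgoing edges each, and $g_j^1,h_j^1$ have
three. This gives $4+9=13$ possibilities, independently for all such $j$.
Thus the number of preimages of a solution is a power of $13$, which proves
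(1).

\smallskip
\emph{Coherence.} Let $T$ be a negative tree. Obtain $T'$ from it by choosing
the exits at $s_1$ and $s_2$. Obtain $T''$ by choosing the exits at $s_1'$
and $s_2'$, and $T'''$ by choosing all four exits. These changes create no
cycles, so all three are positive trees by Lemma \ref{Lm:Sinks}. Since
$w_Tw_{T'''}=w_{T'}w_{T''}$, the product of the four corresponding
coefficients of $D_\Gamma$ does not change when the sign of a variable is
changed. This product is $-1$, which proves (2).
\end{proof}

In the language of complexity theory the theorem gives the following. Recall
that finding the parity of the number of solutions of a $3$-CNF is the
standard complete problem for the class $\oplus\mathrm P$.

\begin{reformulation}
For colored graphs with at most three edges of each color, it is
coNP-complete to decide whether all the rainbow trees have the same sign, and
coNP-complete to decide whether $D_\Gamma$ is coherent. Computing
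$Z_\Gamma(1)$ modulo $4$ is $\oplus\mathrm P$-hard.
\end{reformulation}

\begin{proof}
For the graph of Theorem \ref{Th:Main} each of the two properties is
equivalent to $\varphi$ having no solutions. The failure of the first
property is certified by two trees. Coherence is the solvability of a linear
system over $\mathbb F_2$, with one equation for each tree, one unknown for
each edge and one unknown for the common sign. An unsolvable system in $\nu$
unknowns has an unsolvable subsystem of at most $\nu+1$ equations, which
serves as a certificate. So both problems are in coNP.

The number $Z_\Gamma(1)-D_\Gamma(1)$ is twice the number of negative trees,
and $D_\Gamma(1)$ is a determinant. Hence $Z_\Gamma(1)\bmod4$ yields the
parity of the number of solutions of $\varphi$.
\end{proof}

\begin{remark}
Two matrices of the same size form a \emph{Pfaffian pair} \cite{Webb,MO} if
all the nonzero products of their corresponding maximal minors are equal.
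Take the reduced incidence matrix of $\Gamma$ and the $0/1$ matrix recording
the colors of the edges. The nonzero products are the numbers $\eps(T)$. So
recognition of Pfaffian pairs is coNP-complete for totally unimodular
matrices. For matrices with arbitrary rational entries, a related hardness
result on signs of minors is Coxson's theorem on $P$-matrices \cite{Cox}.
\end{remark}

We turn to the plane. Call a colored graph \emph{planar} if it can be drawn
without crossings together with one extra point for each color, this point
being joined to the midpoints of all the edges of that color. Crossings can
be removed at the price of negative weights.

\begin{lemma}\label{Lm:Cross}
Let $\Gamma$ contain private edges $v_1v_3$ and $v_2v_4$ of weight $1$ with
four distinct ends. Delete them, and add a vertex $o$ and three new colors.
For $i=1,2,3$, the $i$-th new color is carried by edges $ov_i$ and $ov_{i+1}$
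of weight $2$ and an edge $v_iv_{i+1}$ of weight $-1$. Then the resulting
graph $\Gamma'$ satisfies $Z_{\Gamma'}=4Z_\Gamma$.
\end{lemma}

\begin{proof}
The square of the volume is a quadratic form in each of its arguments, and
every quadratic form $\Phi$ satisfies
\[
2\Phi(x)+2\Phi(y)-\Phi(x-y)=\Phi(x+y).
\]
So the weighted summation over the edges of the $i$-th new color amounts to
using the single vector $b_i=f_{v_i}+f_{v_{i+1}}-2f_o$. Without changing the
squared volume, replace $b_1,b_2,b_3$ by
\[
b_1-b_2=f_{v_1}-f_{v_3},\qquad b_2,\qquad b_2-b_3=f_{v_2}-f_{v_4}.
\]
The coordinate $o$ now occurs only in $b_2$. Expanding along it gives $\pm2$
times the volume of the corresponding transversal of $\Gamma$.
\end{proof}

\begin{lemma}\label{Lm:Weight}
Let $e$ be an edge of color $z_0$ and weight $1/m$, where $m$ is a positive
integer, with ends $y_0$ and $y_m$. Delete $e$. Add vertices
$y_1,\dots,y_{m-1}$, an edge $y_0y_1$ of color $z_0$ and, for every $0<i<m$,
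edges $y_{i-1}y_i$ and $y_iy_{i+1}$ of a new color $z_i$. Give all the new
edges weight $1$. This multiplies $Z_\Gamma$ by $m$ and preserves planarity.
\end{lemma}

\begin{proof}
A rainbow tree covers each of the $m$ segments $y_{i-1}y_i$ at most once. If
it contains the new edge of color $z_0$, then it covers all of them, in a
unique way, and these edges join $y_0$ to $y_m$. Otherwise it leaves one
segment uncovered. Each of the $m$ choices of this segment determines the
edges of colors $z_1,\dots,z_{m-1}$, and they only attach pendant paths to
$y_0$ and $y_m$. So an old tree containing $e$ gives one new tree, and any
other old tree gives $m$.

Draw the new edges in a thin strip along $e$. Put the colors $z_i$ with even
$i$ on the side from which $e$ was joined to the point of its color, and the
colors with odd $i$ on the other side. Each segment then has at most one edge
on each side, so the two edges of color $z_i$ can be joined to a point near
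$y_i$.
\end{proof}

\begin{theorem}\label{Th:Planar}
Counting the rainbow trees of a planar colored graph is \#P-complete under
polynomial-time Turing reductions.
\end{theorem}

\begin{proof}
The problem is clearly in \#P. Let $(c_{iz})$ be an $n\times n$ matrix of
zeros and ones. Join $i$ to $0$ by an edge of color $z$ whenever $c_{iz}=1$.
For this graph $Z_\Gamma(1)$ is the permanent of the matrix, which is
\#P-hard to compute \cite{Val}.

Subdivide every edge into three, so that the middle part keeps the color. For
each old color take a small disk, put the point of the color at its center,
and draw the edges of this color as disjoint arcs of its boundary. Draw the
remaining edges, which are private, outside the disks and in general
position. This can be done with a polynomial number $\kappa$ of crossings.
Subdivide further, so that every crossing is formed by two short private
edges $v_1v_3$ and $v_2v_4$ in a disk of its own. By Lemma \ref{Lm:Split} the
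number of rainbow trees has not changed.

Make the replacement of Lemma \ref{Lm:Cross} at every crossing. The three
triangles $ov_iv_{i+1}$ can be drawn with disjoint interiors, each containing
the point of its color, so the new graph is planar. Give the $3\kappa$ edges
$v_iv_{i+1}$ the weight $\lambda$ and all the other edges the weight $1$.
Then $Z$ becomes a polynomial $F(\lambda)$ of degree at most $3\kappa$.
Doubling the weights in one color doubles $Z$, so Lemma \ref{Lm:Cross} gives
\[
8^\kappa F(-1/2)=4^\kappa Z_\Gamma(1).
\]
By Lemma \ref{Lm:Weight}, $m^{3\kappa}F(1/m)$ is the number of rainbow trees
of a planar colored graph of size polynomial in $n$ and $m$. These numbers
for $m=1,\dots,3\kappa+1$ determine $F$ by interpolation, and hence determine
the permanent.
\end{proof}

\section{The $A_n$ case}\label{Sec:An}

Recall the operators studied in \cite{BPT}. For a root $a$ let $s_a$ be the
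reflection in the hyperplane orthogonal to $a$. For a sequence of roots
$\tau=(a_1,\dots,a_k)$, $k\ge2$, put
\[
M_\tau=[s_{a_k},[\dots,[s_{a_2},s_{a_1}]\dots]].
\]
For a finite set $E$ of such sequences of length $k$ put
$P_w=\sum_{\tau\in E}w_\tau M_\tau$. This operator is symmetric for $k$ odd
and skew-symmetric for $k$ even. The \emph{matrix-tree polynomial} of $E$ is
$\det P_w$ in the first case and $\Pf P_w$ in the second.

We identify the tensor $a\otimes b$ with the operator $v\mapsto(b,v)a$, and
write $a\wedge b=a\otimes b-b\otimes a$. Up to a nonzero constant, the
determinant and the Pfaffian may be computed from the components of the
tensor in any basis. Coherence is not affected by multiplying the polynomial,
or any of its variables, by a nonzero real constant.

\begin{lemma}\label{Lm:Comm}
Every $M_\tau$ has rank at most $2$, and appending two more copies of the
last root to $\tau$ multiplies $M_\tau$ by $4$. If $(a,b)\ne0$, then
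$M_{(a,b)}$ is a nonzero multiple of $X=a\wedge b$, and $M_{(a,b,c)}$ equals
$c\otimes Xc+Xc\otimes c$ up to a nonzero factor.
\end{lemma}

\begin{proof}
One has $s_c=1-2\,c\otimes c/(c,c)$, and
\[
[c\otimes c,Y]=c\otimes Y^*c-Yc\otimes c
\]
for every operator $Y$. This gives the bound on the rank and the two
formulas. If $s$ is an involution and $Y=[s,Y']$, then $sYs=-Y$, and so
$[s,[s,Y]]=2Y-2sYs=4Y$.
\end{proof}

In this section the roots are the vectors $f_i-f_j\in V$.

\subsection{$k=2$: the Masbaum--Vaintrob Pfaffian}

A \emph{$3$-graph} is a set of three-element subsets, called $3$-edges, of a
vertex set $\{0,\dots,2n\}$. A \emph{spanning $3$-tree} is a set of $n$ of
its $3$-edges connecting all the vertices. A $3$-graph is \emph{linear} if
any two $3$-edges share at most one vertex. It is \emph{tripartite} if its
vertices can be divided into three classes so that every $3$-edge meets each
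class. It is \emph{planar} if its vertex--edge incidence graph is planar.

An \emph{orientation} is a cyclic order $(i,j,l)$ on every $3$-edge. Assign
to this $3$-edge the pair of roots $(f_i-f_j,\,f_j-f_l)$. Their wedge product
is invariant under cyclic shifts and changes sign when the order is reversed.
By Lemma \ref{Lm:Comm}, the matrix-tree polynomial of these pairs is a
nonzero multiple of
\begin{equation}\label{Eq:MV}
\sum_T\delta(T)\,w_T.
\end{equation}
Here $T$ runs through the spanning $3$-trees, and $\delta(T)=\pm1$ is the
volume of the $2n$ roots of $T$, listed in pairs. This is the theorem of
\cite{MV}, with the sign written as in \cite[Section 2.2]{BPT}.

An orientation is \emph{$3$-Pfaffian} if all the signs $\delta(T)$ are equal.
A $3$-graph is \emph{$3$-Pfaffian} if it has such an orientation, that is, if
\eqref{Eq:MV} is coherent.

Let $\Gamma$ be a colored graph with no parallel edges of the same color. Let
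$H(\Gamma)$ be the oriented $3$-graph whose $2n+1$ vertices are the vertices
and the colors of $\Gamma$, with a $3$-edge $(z,i,j)$ for every edge from $i$
to $j$ of color $z$.

\begin{lemma}\label{Lm:Hyper}
Spanning $3$-trees of $H(\Gamma)$ correspond bijectively to rainbow trees of
$\Gamma$, and $\delta(T)=\pm\eps(T)$ with a sign independent of $T$. The
$3$-graph $H(\Gamma)$ is planar if $\Gamma$ is planar.
\end{lemma}

\begin{proof}
A spanning $3$-tree has $n$ edges and covers $n$ colors, so it is a
transversal. The roots of a transversal are $f_z-f_{i_z}$ and
$f_{i_z}-f_{j_z}$, where $z$ runs through the colors. The coordinate of the
color $z$ occurs only in the first of these vectors. Expanding the volume
along these $n$ coordinates leaves $\eps(T)$, times a sign depending only on
the numbering. The last assertion restates the definition of a planar colored
graph.
\end{proof}

\begin{theorem}\label{Th:MV}
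\leavevmode
\begin{enumerate}
\item It is coNP-complete to decide whether a $3$-graph is $3$-Pfaffian, and
coNP-complete to decide whether a given orientation is $3$-Pfaffian.
\item Counting spanning $3$-trees modulo $4$ is $\oplus\mathrm P$-hard.
\item Counting spanning $3$-trees of a planar $3$-graph is \#P-complete.
\end{enumerate}
Assertions (1) and (2) hold already for linear tripartite $3$-graphs in which
every vertex belongs to at most three $3$-edges.
\end{theorem}

\begin{proof}
Take a colored graph with at most three edges of each color. Split its
vertices until all the degrees are at most $3$. Then subdivide every edge
into a path of four edges, the second of which keeps the color. The resulting
graph $\Gamma$ is simple and bipartite, and edges of the same color have no
common ends. Hence $H(\Gamma)$ is linear and tripartite, and its degrees are
at most $3$.

By Lemmas \ref{Lm:Split} and \ref{Lm:Hyper} the trees are preserved, and so
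are their signs up to a common factor. The hardness in (1) and (2) now
follows from Theorem \ref{Th:Main}$'$. Membership in coNP, known from
\cite{GM}, is proved exactly as in that theorem.

The planar graphs built in Theorem \ref{Th:Planar} have no parallel edges of
the same color, so (3) follows from Lemma \ref{Lm:Hyper}.
\end{proof}

In particular, the two problems in (1) are polynomially equivalent, which
answers the question of \cite{GM}. Unless $\mathrm{NP}=\mathrm{coNP}$, no
structure theorem like that of \cite{RST,McC} can supply short certificates
for tripartite $3$-Pfaffian $3$-graphs. Assertion (2) settles the counting
problem for all the moduli:

\begin{corollary}
The number of spanning $3$-trees can be computed modulo $2$ in polynomial
time. Modulo any fixed $q\ge3$ its computation is NP-hard under randomized
reductions.
\end{corollary}

\begin{proof}
Modulo $2$ the signs in \eqref{Eq:MV} do not matter. If $4$ divides $q$,
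combine Theorem \ref{Th:MV}(2) with the Valiant--Vazirani theorem \cite{VV},
which reduces satisfiability at random to formulas having at most one
solution. If $q$ is not a power of $2$, the statement is known already for
the permanent \cite{Val,VV}. The permanent is a number of rainbow trees, as
in the proof of Theorem \ref{Th:Planar}.
\end{proof}

\subsection{$k\ge3$: longer commutators}

For odd $k$ we obtain the square of $D_\Gamma$, and we must check that
squaring does not hide the signs.

\begin{lemma}\label{Lm:Square}
Let $D$ be a real polynomial of degree at most $1$ in each variable. Then
$D^2$ is coherent if and only if $D$ is coherent.
\end{lemma}

\begin{proof}
One direction is clear. For the other, change the signs of the variables so
that all the nonzero coefficients of $D^2$ have the same sign. They are
positive, because $D^2$ takes nonnegative values.

The exponents of the monomials of $D$ are $0/1$ vectors, so they are all
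vertices of its Newton polytope. Let $\alpha$ and $\beta$ be adjacent
vertices, with coefficients $c_\alpha$ and $c_\beta$. The midpoint of this
edge is not the midpoint of any other pair of vertices. So the coefficient of
$w^{\alpha+\beta}$ in $D^2$ is $2c_\alpha c_\beta$, and $c_\alpha,c_\beta$
have the same sign. It remains to note that the graph of a polytope is
connected.
\end{proof}

\begin{theorem}\label{Th:AllK}
For every fixed $k\ge2$ it is coNP-hard to decide, given $n$ and a set $E$ of
sequences of $k$ roots of $A_n$, whether the matrix-tree polynomial of $E$ is
coherent. For even $k$ the problem is coNP-complete.
\end{theorem}

\begin{proof}
By Lemma \ref{Lm:Comm} hardness for $k$ implies hardness for $k+2$. The case
$k=2$ is Theorem \ref{Th:MV}, so consider $k=3$.

Let $i,j,l,r$ be distinct, and put $a=f_i-f_j$, $b=f_j-f_l$, $c=f_i-f_r$.
Then $(a,b)\ne0$ and $(a\wedge b)c=-b$. Hence $M_{(a,b,c)}$ is a nonzero
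multiple of $b\otimes c+c\otimes b$; this formula also appears in \cite{BK}.

Take the subdivided graph $\Gamma$ from the proof of Theorem \ref{Th:MV}, and
use the roots indexed by the vertices of $H(\Gamma)$. Denote the colors by
$z_1,\dots,z_n$, choosing as $z_n$ the color of a private edge. Let $z_{n+1}$
be a vertex of $\Gamma$ not on this edge. The roots
$b_i=f_{z_i}-f_{z_{i+1}}$, $1\le i\le n$, form a basis of a complement to the
span of the roots joining the vertices of $\Gamma$.

If $e$ has color $z_i$, then $a_e$ and $b_i$ involve four distinct indices.
So, after rescaling the variables, we can obtain
\[
P_w=\sum_{i=1}^n\ \sum_{e\text{ of color }z_i}
w_e\,(a_e\otimes b_i+b_i\otimes a_e).
\]
In the basis $f_1-f_0,\dots,f_n-f_0,b_1,\dots,b_n$ this tensor has the matrix
$\left(\begin{smallmatrix}0&Y\\Y^{T}&0\end{smallmatrix}\right)$, where
$\det Y=D_\Gamma(w)$. Thus $\det P_w$ is a nonzero multiple of $D_\Gamma^2$,
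and hardness follows from Lemma \ref{Lm:Square} and Theorem
\ref{Th:Main}$'$.

For even $k$ each $M_\tau$ is skew-symmetric of rank at most $2$. So $\Pf P_w$
has degree at most $1$ in each variable. It is homogeneous, so any of its
coefficients is obtained by substituting zeros and ones for the variables.
The certificate used in Theorem \ref{Th:Main}$'$ therefore applies.
\end{proof}

\section{The $D_n$ and $B_n$ cases}

The roots of $D_n$ are $\pm f_i\pm f_j$, $i\ne j$, and $B_n$ contains in
addition the roots $\pm f_i$. The matrix-tree polynomial is now computed in
the whole space $\Real^n$.

\begin{theorem}\label{Th:DB}
Theorem \ref{Th:AllK} remains true with $A_n$ replaced by $D_n$ or by $B_n$.
\end{theorem}

\begin{proof}
Membership in coNP for even $k$ is proved as before. Since $D_n\subset B_n$,
it suffices to prove hardness for the series $D$.

Let $E$ be a set of sequences of roots of $A_n$. Add a basis vector $f_*$ to
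$f_0,\dots,f_n$, and consider the roots $a=f_0+f_*$ and $b=f_1-f_*$ of
$D_{n+2}$. They span a plane $L$ complementary to $V$, and $(a,b)\ne0$. Add
to $E$ the sequence $\sigma=(a,b,\dots,b)$ of length $k$.

By Lemma \ref{Lm:Comm}, $M_\sigma$ is a nonzero multiple of $X=a\wedge b$ for
even $k$, and of $b\otimes Xb+Xb\otimes b$ for odd $k$. The vector $Xb\in L$
is nonzero and orthogonal to $b$, so in both cases $M_\sigma$ is a
nondegenerate element of $L\otimes L$. All the other summands of $P_w$ lie in
$V\otimes V$. Hence the new matrix-tree polynomial is the old one multiplied
by a nonzero constant and by $w_\sigma$ or $w_\sigma^2$. This does not affect
coherence.
\end{proof}

The system $B_n$ shows where the difficulty begins. If $E$ consists only of
pairs $(f_i,\,f_i-f_j)$, then $M_\tau$ is a multiple of $f_i\wedge f_j$ and
the matrix-tree polynomial is the Pfaffian of a graph. Its coherence can be
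tested in randomized polynomial time \cite{PS}. The problem becomes
coNP-complete once commutators of two long roots are admitted.

Our two constructions do not combine: Lemma \ref{Lm:Cross} uses negative
weights and introduces a factor $4$. The complexity of recognizing
\emph{planar} $3$-Pfaffian $3$-graphs remains open, as does that of counting
spanning $3$-trees of planar $3$-graphs modulo $4$.

\end{document}
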